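\documentclass[aps,final,notitlepage,oneside,twocolumn,nobibnotes,nofootinbib,superscriptaddress,noshowpacs,centertags]{revtex4-1}
\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{Cosmological horizons of a moving observer in an arbitrary universe}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The horizons of a flat Friedmann universe are known to be stretched by the Lorentz factor $\gamma$ for an observer moving through the CMB. We find the corresponding laws when no symmetry is assumed. Any horizon of finite volume has a unique rest frame. Motion relative to it multiplies the volume exactly by $\gamma$ and produces a non-sphericity with a sharp lower bound. In a closed globally hyperbolic universe the mean volume is at most $\frac{4\pi}{3}\gamma R_{\rm H}^3$, that of the Friedmann ellipsoid with the same expansion history. The deficit is computed exactly and vanishes only for generalized Robertson--Walker metrics. If all comoving observers find spherical horizons, the matter has neither shear nor rotation and the metric is conformally static. These results use no field equations or energy conditions.
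\end{abstract}

\maketitle

A Friedmann universe has a preferred frame $K$, in which the cosmic microwave background (CMB) is isotropic and the matter is at rest. Dokuchaev and Eroshenko \cite{DE} pointed out that Rindler's horizons \cite{Rin56} select the same frame. In the spatially flat model they found that an observer with velocity $v$ relative to $K$ ascribes to the particle horizon the semiaxes $\gamma R_{\rm H}$, $R_{\rm H}$, $R_{\rm H}$, where $\gamma=(1-v^2)^{-1/2}$ and
\begin{equation}
R_{\rm H}=a(t_0)\int_{t<t_0}\frac{dt}{a(t)} . \label{RH}
\end{equation}
The event horizon is stretched in the same way. Their construction relies on homogeneity and flatness. Here we drop all symmetry assumptions and obtain three results, marked (I)--(III) below. They show that the factor $\gamma$ is universal, that the Friedmann ellipsoid has the largest possible mean volume, and that its shape determines the geometry. We use $c=1$ and the signature $(+,-,-,-)$. All spacetimes are smooth and time-oriented.

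Let us begin with the toy model of \cite{DE}, the region $t>0$ of Minkowski space. Light that reaches the event $O$ at $t=t_0$ from the direction $\mathbf n$ has left the boundary at the event whose position relative to $O$ is $X=r(-1,\mathbf n)$, with $r=t_0$. In a frame $K'$ moving along the polar axis, the transverse components of $X$ are unchanged, while the longitudinal component and the spatial length become
\begin{equation}
X'_\parallel=\gamma r(\cos\theta+v),\qquad r'=\gamma r(1+v\cos\theta). \label{boost}
\end{equation}
Thus the emitters lie on an ellipsoid with semiaxes $\gamma r$, $r$, $r$, and the observer is at its rear focus.

This calculation uses only the fact that $X$ is a null vector attached to the ray and independent of the observer. Such a vector exists in any spacetime. Let $g$ be the physical metric and $a$ a smooth positive function, which plays the role of the scale factor. Put
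\begin{equation}
\hat g=g/a^2 . \label{ghat}
\end{equation}
The choice $a=1$ will give the usual affine distance of observational cosmology \cite{Ell85}. We will also take for $a^3$ the volume of space, or the volume per particle. Unless they are called physical, all lengths, unit vectors, affine parameters and derivatives refer to $\hat g$. Physical lengths at $O$ are $a(O)$ times larger.

For a future-directed null vector $k$ at $O$, let $(-\ell,0]$ be the past part of the maximal interval of the affine parameter $s$ on the ray with tangent $k$. The vector $X=-\ell k$ does not depend on the normalization of $k$. An observer with four-velocity $u$ writes $k=\omega(u-n)$, where $\omega=k\cdot u$ and $n\perp u$ is the unit direction of sight. Then
\begin{equation}
X=r(n-u),\qquad r(n)=\omega\ell . \label{def}
\end{equation}
We call the surface $r(n)\,n$ the particle horizon of this observer. It marks, in the observer's normal coordinates, the places where the incoming rays begin. The event horizon is defined in the same way by the rays emitted at $O$. Everything below holds for it too, after reversal of time.

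In a Friedmann universe of any spatial curvature, $\hat g=d\eta^2-h$, where $d\eta=dt/a$ and the spatial metric $h$ does not depend on $\eta$. The frequency $\omega=d\eta/ds$ in $K$ is constant along each ray, so $a(t_0)r=R_{\rm H}$ in all directions. Equation (\ref{boost}) then gives exactly the semiaxes found in \cite{DE}, now for any curvature and for observers in arbitrary motion.

Now let us pass to a general universe, where $r(n)$ is not constant in any frame. The function $\ell$ is positive and lower semicontinuous, because the domain of the geodesic flow is open. Suppose that the volume inside the horizon,
\begin{equation}
V(u)=\frac13\oint r^3\,d\Omega , \label{vol}
\end{equation}
is finite for one observer. Under a change of observer $r$ transforms like $\omega$, and $\omega^2d\Omega$ is invariant by the aberration law \cite{LL}. Hence $r^2d\Omega$ is invariant, and the vector
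\begin{equation}
W=-\frac13\oint X\,r^2d\Omega=\frac13\oint r^3(u-n)\,d\Omega \label{W}
\end{equation}
is the same for all observers. Like the four-momentum of a flash of light, it is a positive combination of non-parallel null vectors, and so it is timelike. Write $W=V_*u_*$ with $u_*$ a unit vector. Then $V(u)=u\cdot W=V_*\,u\cdot u_*$. The frame $K_*$ with four-velocity $u_*$ is therefore the only one in which the volume is least.

Let the observer have speed $v$ relative to $K_*$. By (\ref{W}), the vector $\oint r^3n\,d\Omega\big/\oint r^3d\Omega$ has length $v$. Taking its direction as the polar axis and putting $\mu=\cos\theta$, we have
\begin{equation}
\oint r^3(\mu-v)\,d\Omega=0 . \label{bal}
\end{equation}
Let $r_{\max}$ and $r_{\min}$ be the supremum and the infimum of $r$. The part of this integral with $\mu>v$ is at most $\pi r_{\max}^3(1-v)^2$. The absolute value of the rest is at least $\pi r_{\min}^3(1+v)^2$. We arrive at the first result.

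(I) {\it In any spacetime, a horizon of finite volume has a unique rest frame $K_*$. An observer moving with speed $v$ relative to $K_*$ finds}
\begin{equation}
V=\gamma V_*,\qquad \frac{r_{\max}}{r_{\min}}\ge\left(\frac{1+v}{1-v}\right)^{2/3}. \label{I}
\end{equation}

In the Friedmann case $K_*=K$, and the ratio of radii is $(1+v)/(1-v)$. Nevertheless the general bound (\ref{I}) cannot be improved for any $v$. Take $r^3=1+C\chi(\mu)$, where $0\le\chi\le1$ is a smooth approximation to the indicator of $\mu>v$ and $C$ is fixed by (\ref{bal}). As the approximation improves, $1+C\to(1+v)^2/(1-v)^2$, which is the equality case.

It remains to realize such a function as a horizon. For any smooth $r(\mathbf n)>0$, the identity
\[
|r_1\mathbf n_1-r_2\mathbf n_2|^2=(r_1-r_2)^2+r_1r_2|\mathbf n_1-\mathbf n_2|^2
\]
shows that $|r_1-r_2|\le L|r_1\mathbf n_1-r_2\mathbf n_2|$ with some $L<1$. The function $f(\mathbf x)=\min_{\mathbf n}\,[\,r(\mathbf n)+L|\mathbf x-r(\mathbf n)\mathbf n|\,]$ has Lipschitz constant $L$ and equals $r(\mathbf n)$ at $\mathbf x=r(\mathbf n)\mathbf n$. So the region $t>-f(\mathbf x)$ of Minkowski space, with $a=1$, has the prescribed horizon at the origin. This is the toy model with a non-simultaneous beginning.

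Next we determine how large the horizon can be. Consider a globally hyperbolic universe with compact connected Cauchy surfaces. This includes any inhomogeneous universe that is periodic in space. The metric can be written as \cite{BS05}
\begin{equation}
\hat g=N^2dt^2-h_{ij}(t,x)\,dx^idx^j , \label{adm}
\end{equation}
with compact slices $\Sigma_t$ and $N=N(t,x)>0$. Any such slicing may be used. The observers are located on the slice $\Sigma_0$ given by $t=t_0$, whose volume is $|\Sigma_0|$. Brackets $\langle\cdot\rangle$ denote the average over this slice and over directions, in the frame normal to the slice.

Light rays obey Hamilton's equations in the time $t$, with the Hamiltonian $N\omega$, where $\omega=(h^{ij}p_ip_j)^{1/2}$. Each ray crosses every slice, and $ds=N\,dt/\omega$. Therefore
\begin{equation}
r=\int_{t<t_0}\frac{N\omega_0}{\omega}\,dt , \label{rint}
\end{equation}
where $N$ and $\omega$ are taken along the ray and $\omega_0=\omega(t_0)$.

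The Hamiltonian flow commutes with rescaling of the momenta and preserves $d^3x\,d^3p=d\Sigma_t\,\omega^2d\omega\,d\Omega$. Fix $t$ and consider the photons that have $\omega\le N$ at that time. Their phase volume is $\frac{4\pi}{3}\int N^3d\Sigma_t$. At the time $t_0$ the same photons fill the region $\omega_0\le N\omega_0/\omega$, whose right-hand side depends only on position and direction. Equating the two volumes gives
\begin{equation}
\left\langle\left(\frac{N\omega_0}{\omega}\right)^{3}\right\rangle=\nu^3(t)\equiv\frac{1}{|\Sigma_0|}\int_{\Sigma_t}N^3d\Sigma_t . \label{liou}
\end{equation}

Suppose that $\eta_{\rm H}=\int_{t<t_0}\nu\,dt$ is finite. Let a bar denote the average along a ray with the weight $\nu\,dt/\eta_{\rm H}$, and put
\begin{equation}
y=\frac{N\omega_0}{\nu\,\omega} . \label{y}
\end{equation}
Then (\ref{rint}) reads $r=\eta_{\rm H}\bar y$. By (\ref{liou}) and Tonelli's theorem, $\langle\,\overline{y^3}\,\rangle=1$. In particular, $\overline{y^3}$ and $\bar y$ are finite for almost every ray. Averaging the identity $(y-\bar y)^2(y+2\bar y)=y^3-3\bar y^2y+2\bar y^3$, we obtain
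\begin{eqnarray}
\langle r^3\rangle&=&\eta_{\rm H}^3\,(1-\Delta), \label{cube}\\
\Delta&=&\left\langle\,\overline{(y-\bar y)^2(y+2\bar y)}\,\right\rangle\ge0 . \label{Delta}
\end{eqnarray}

Now give the observers the speed $v$ relative to the slice, with all directions of motion equally likely. The volume $u\cdot W$ is linear in $u$, and the mean of $u$ over these directions is $\gamma$ times the unit normal. So the mean volume is
\begin{equation}
\langle V\rangle_v=\frac{4\pi}{3}\,\gamma\,\eta_{\rm H}^3\,(1-\Delta). \label{meanV}
\end{equation}

Let us find when $\Delta=0$. In that case $y$ is constant along almost every ray, and by continuity along every ray. Put $\tau=\int\nu\,dt$. Since $d\tau/ds=\nu\omega/N=\omega_0/y$, the function $\tau$ is an affine parameter on all light rays. Thus $k^\mu k^\nu\nabla_\mu\nabla_\nu\tau=0$ for every null $k$, which means that
\begin{equation}
\nabla_\mu\nabla_\nu\tau=\varphi\,\hat g_{\mu\nu} \label{hess}
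\end{equation}
for some function $\varphi$. The gradient of $(\nabla\tau)^2=\nu^2/N^2$ is then $2\varphi\nabla\tau$. The slices are connected, so $N$ and $\varphi$ depend on $t$ alone. The spatial part of (\ref{hess}) is $\partial_th_{ij}=(2N^2\varphi/\nu)h_{ij}$. Hence, for $t\le t_0$,
\begin{equation}
\hat g=N^2(t)\,dt^2-b^2(t)\,h_{ij}(t_0,x)\,dx^idx^j \label{warp}
\end{equation}
with $b(t_0)=1$. Conversely, this metric has $\omega_0/\omega=b$ and $\nu=Nb$, so that $y=1$ and $\Delta=0$.

So far $a$ has been arbitrary. To compare with (\ref{RH}), let $a^3(t)$ be the physical volume of $\Sigma_t$, as in the averaging theory of Buchert \cite{Buc00}. Normalize the time $t$ so that the cube of the physical lapse $\mathcal N=aN$ has unit mean on each slice. For irrotational dust in synchronous comoving coordinates this $t$ is the proper time. Now $|\Sigma_t|=1$ and $\nu=1/a$, so $a(t_0)\eta_{\rm H}=R_{\rm H}$. Also
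\begin{equation}
y=\frac{\mathcal N\,a(t_0)}{(1+z)\,a(t)} , \label{yz}
\end{equation}
where $z$ is the physical redshift between observers normal to the slices. In (\ref{warp}) we now have $b=1$ and $N=1/a$. This proves the second result.

(II) {\it Let a closed globally hyperbolic universe have the volume scale factor $a(t)$, and let the integral (\ref{RH}) be finite. The mean physical volume of the horizon, for observers with speed $v$ relative to the slice $t=t_0$, is}
\begin{equation}
\langle V_{\rm phys}\rangle_v=\frac{4\pi}{3}\gamma R_{\rm H}^3(1-\Delta)\le\frac{4\pi}{3}\gamma R_{\rm H}^3 . \label{II}
\end{equation}
{\it Equality holds if and only if $g=dt^2-a^2(t)h$ for all $t\le t_0$, with a time-independent spatial metric $h$.}

The right-hand side of (\ref{II}) is the volume of the ellipsoid of \cite{DE}. The metrics that attain it are called generalized Robertson--Walker metrics. If the Einstein equations hold with isotropic pressure in the normal frame, the trace-free Ricci tensor of $h$ vanishes, and the universe is a Friedmann one. Note that equality at a single moment fixes the whole past.

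The deficit also controls near-equality. Since $y+2\bar y\ge|y-\bar y|$, we have $\langle\,\overline{|y-\bar y|^3}\,\rangle\le\Delta$. For $\mathcal N=1$, a nearly maximal volume thus forces $(1+z)a(t)$ to be nearly constant over most of the conformal time on most rays. In the other direction, $|y-1|\le\delta$ implies $\Delta\le3(1+\delta)\delta^2$, so the deficit is of second order in the redshift fluctuations.

By H\"older's inequality, (\ref{cube}) gives $\langle r^q\rangle\le\eta_{\rm H}^q$ for $0<q\le3$. The exponent $3$ is the largest possible. To see this, take a torus with $N=1$, $0<t\le t_0=1$, and a homogeneous $h_{ij}(t)$ of unit determinant, so that $\eta_{\rm H}=1$. Let $h_{ij}$ equal a fixed matrix $m_{ij}\ne\delta_{ij}$ until $t=1-\epsilon$, and then pass smoothly to $\delta_{ij}$ within a fixed compact set of such matrices. As $\epsilon\to0$, the radius tends uniformly to $(m^{ij}n_in_j)^{-1/2}$. This function is not constant, and its mean cube is $1$. Hence for each $q>3$ we get $\langle r^q\rangle>1$ when $\epsilon$ is small.

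Finally, let us ask which universes reproduce the shape of the Friedmann horizon, whatever its size. Compactness is no longer required. Let the matter consist of conserved particles with physical number density $\rho>0$, and choose $a=\rho^{-1/3}$. From now on $u$ is the velocity of the matter, normalized in $\hat g$. Conservation of particles then reads $\nabla_\mu u^\mu=0$. We assume that some hypersurface $\Sigma$ is crossed exactly once, and transversally, by each world line of the matter. A spacelike Cauchy surface has this property.

Suppose that at every event the comoving observer finds a finite radius $r=\eta$ that does not depend on direction. By (\ref{boost}), every other observer then finds the ellipsoid of \cite{DE}. Since $\ell=\eta/\omega$ grows along a ray at the same rate as $s$, any two events on a ray satisfy
\begin{equation}
\frac{\eta_1}{\omega_1}-\frac{\eta_2}{\omega_2}=s_1-s_2 . \label{two}
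\end{equation}

The function $\eta$ is automatically smooth. Indeed, by (\ref{two}) it is smooth along each ray. Given an event, choose a short ray segment that crosses its light cone transversally, close to the vertex. The cone of every nearby event meets this segment at a smoothly varying point. Then (\ref{two}), applied to the connecting generator, expresses $\eta$ as a smooth function.

Differentiate (\ref{two}), using $k=\omega(u-n)$ and $d\omega/ds=k^\mu k^\nu\nabla_\mu u_\nu$. With a dot for $u^\mu\nabla_\mu$, the result is
\begin{equation}
\dot\eta-1-n^\mu(\nabla_\mu\eta-\eta\dot u_\mu)-\eta\,n^\mu n^\nu\nabla_\mu u_\nu=0 \label{mult}
\end{equation}
for all directions $n$. The last term is a pure quadrupole, because $\nabla_\mu u^\mu=0$. The monopole, the dipole and the quadrupole must vanish separately. So the shear is zero, and
\begin{equation}
\dot\eta=1,\qquad \nabla_\mu\eta=u_\mu+\eta\dot u_\mu . \label{kin}
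\end{equation}

With no shear and no expansion, the tensor $h_{\mu\nu}=u_\mu u_\nu-\hat g_{\mu\nu}$ has zero Lie derivative along $u$. The covector $A_\mu=\eta(u_\mu-\nabla_\mu\eta)$ is orthogonal to $u$. Its Lie derivative is $u_\mu-\nabla_\mu\eta+\eta\dot u_\mu$, which vanishes by (\ref{kin}). Take as coordinates $\eta$ and the point $x\in\Sigma$ that labels the world line. Then $h$ and $A$ depend only on $x$, and
\begin{equation}
\hat g=\Big(d\eta+\frac{A}{\eta}\Big)^2-h=\frac{(dT+A)^2}{2T}-h , \label{nf}
\end{equation}
where $A=A_idx^i$ and $T=\eta^2/2$. The spacetime $M$ is an open subset of $\tilde M=(0,\infty)\times\Sigma$, and (\ref{nf}) defines a Lorentzian metric on all of $\tilde M$.

The metric (\ref{nf}) may still rotate. To exclude this we must use the fact that the rays really begin where $\eta/\omega$ reaches zero. Write the momentum covector as $P\,dT+p_i\,dx^i$ and put $\pi_i=p_i-PA_i$. The affinely parametrized rays of $\tilde M$ are the zero-energy orbits of
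\begin{equation}
\mathcal H=TP^2-\tfrac12h^{ij}\pi_i\pi_j . \label{ham}
\end{equation}
Here $\omega=\eta P$, and $dP/ds=-P^2$, so $1/P-s$ is constant. Our hypothesis says that $\ell=1/P$ in $M$.

First we show that every world line extends down to $\eta=0$. A ray traced back from an event of $M$ stays in $M$ for the affine length $1/P$. It cannot be continued further even in $\tilde M$, since $P$ then diverges. So past-directed rays of $\tilde M$ never leave $M$. Suppose that a world line, traced back, left $M$ at an event $Q\in\tilde M$. In a convex neighborhood of $Q$, a slightly later event of this world line can be joined to $Q$ by two consecutive past-directed null segments. Both segments lie in $M$, so $Q\in M$, a contradiction. Since $M$ is open, each $x_0\in\Sigma$ therefore has a neighborhood $U$ such that $M$ contains $(0,\eta_1)\times U$ for some $\eta_1>0$.

Now suppose that $A(x_0)\ne0$. The Hamiltonian (\ref{ham}) remains smooth at $T=0$, although the metric does not. We may therefore start an orbit at $s=0$ with
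\[
T=0,\qquad x=x_0,\qquad P=1,\qquad \pi_i=0 .
\]
It has $\mathcal H=0$. Hamilton's equations give
\[
\frac{dT}{ds}=2TP+A^i\pi_i,\qquad \frac{dx^i}{ds}=-\pi^i ,
\]
with indices raised by $h$, and $dp_i/ds=0$ wherever $\pi_i=0$. Thus at $s=0$ we have $dT/ds=0$, $dx^i/ds=0$ and $d\pi_i/ds=A_i$. It follows that
\begin{equation}
T=\tfrac12A^iA_i\,s^2+O(s^3),\qquad P=\frac{1}{1+s}. \label{refl}
\end{equation}
For small $s>0$ this orbit is a future-directed light ray in $M$. Traced back, it ends at $s=0$, so $\ell=s$. But the hypothesis requires $\ell=1/P=1+s$. This contradiction shows that $A=0$ and gives the third result.

(III) {\it Let distances be measured with $a=\rho^{-1/3}$, and let the flow of matter have a global cross-section. If at every event the particle horizon is a sphere of finite radius centered on the comoving observer, then in comoving coordinates}
\begin{equation}
g=a^2(\eta,x)\left[d\eta^2-h_{ij}(x)\,dx^idx^j\right]. \label{III}
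\end{equation}
{\it The radius is $r=\eta$, and every world line of the matter begins at $\eta=0$. In particular, the matter has neither shear nor rotation.}

Conversely, if (\ref{III}) holds on $(0,\eta_1)\times\Sigma$ with a complete $h$, then $\omega$ is constant on the rays and $r=\eta$ in every direction.

The constancy of $\omega$ in the metric (\ref{III}) also means that black-body radiation with temperature proportional to $1/a$, isotropic for the matter, solves the Liouville equation. So spherical horizons imply that a CMB frame exists and coincides with $K_*$. To go further one needs the Einstein equations. An expanding irrotational perfect fluid that admits isotropic radiation in its rest frame is a Stephani model, and such a model with a barotropic equation of state is a Friedmann one (\cite{CB99}, Theorem~3 and Sec.~2.3; \cite{BC88}). Take an expanding barotropic perfect fluid whose energy density and pressure have a non-zero sum. By (III), its comoving horizons can be everywhere spherical only if the universe is locally a Friedmann one.

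Our horizon should be distinguished from several related objects. The volume (\ref{vol}) is measured in the observer's normal coordinates. It does not count the visible particles, whose number is the same for all observers at $O$. We have extended the definition used in the toy model of \cite{DE}, and have not used the frame of test particles introduced there. The horizon is also different from the boundary of a Fermi slice of simultaneity. Such slices were found exactly for comoving observers by Klein and Randles \cite{KR11,Kle13}, and Fermi coordinates of a moving observer were treated approximately by Mashhoon \cite{Mas26}. The ellipsoid (\ref{boost}) itself goes back to Poincar\'e (see \cite{Pie04}), and Levin \cite{Lev04} applied the same transformation to the last scattering surface.

For $N=1$, Eq.~(\ref{liou}) is the volume--redshift relation of Chernov and Nemirovski \cite{CN18}. Combining the Liouville measure with H\"older's inequality is a familiar method in Riemannian geometry \cite{Cro80}. To our knowledge, the horizon bound, its exact deficit and its equality case are new. Result (III) is analogous to the theorem of Ehlers, Geren and Sachs \cite{EGS68}, and to the work of Hasse and Perlick \cite{HP99} on the isotropic Hubble law. Isotropy of radiation alone gives only a conformally stationary metric, which may rotate \cite{EGS68,CB99}. Isotropy of the horizon excludes rotation through the behavior (\ref{refl}) of rays at the initial boundary. Like those theorems, (III) needs isotropy at all events, and says nothing about a single observer.

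We end with two consequences. First, it was suggested in \cite{DE} that the deformation breaks the Lorentz invariance of holographic dark energy \cite{Li04}, whose infrared cutoff is the horizon size. By (I), motion relative to $K_*$ deforms the horizon in every universe. However, the area $S=\oint r^2d\Omega$ of the cut of the light cone traced by $X$ is the same for all observers. The cutoff $a(S/4\pi)^{1/2}$ is therefore Lorentz invariant, and it equals the usual horizon radius in the Friedmann case. Second, when an inhomogeneous closed universe is replaced by a Friedmann model with the same volume history, the error in the horizon size has a definite sign. By (II) and H\"older's inequality, the model can only overestimate the mean radius, the mean area and the mean volume of the horizon, whatever the amplitude of the inhomogeneities and whatever the theory of gravity.

\end{document}
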